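\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PPP}{\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\Alt}{\mathfrak{A}}
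\newcommand{\Sn}{\mathfrak{S}}

\begin{document}

\title[$G$-birational rigidity of $\PPP$: a short proof]
{$G$-birational rigidity of $\PPP$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of Stor's description of the finite groups $G$ for which $\PPP$ is $G$-solid or $G$-birationally superrigid.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The equivariant Minimal Model Program turns a rationally connected $G$-threefold into a $G$-Mori fiber space, and equivariant birational maps between such spaces are composed of $G$-Sarkisov links (see \cite{Co95,Pr}). A $G$-Fano threefold is \emph{$G$-birationally superrigid} if it is the source of no such link. It is \emph{$G$-solid} if every $G$-Mori fiber space $G$-birational to it has a point as its base. The first property implies the second.

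Throughout, $X=\PPP$ over $\CC$, and $G\subset\Aut(X)$ is a finite group such that $X$ is \emph{$G$-minimal}. This means that $\rk\Pic(X)^G=1$, or equivalently that $G$ permutes the three factors transitively. The group $G$ is \emph{toric} if it normalizes a maximal torus of $\Aut(X)$, and then $W_G$ denotes its image in the Weyl group.

For toric $G$, Cheltsov, Dubouloz and Kishimoto \cite{CDK} showed that $G$-solidity forces $W_G\supset\Alt_4$, and that this inclusion gives superrigidity when $|G|\geq 32\cdot24^4$. Stor recently settled the question for all finite groups.

\begin{theorem}[\cite{Stor}]\label{main}
The threefold $X$ is $G$-solid exactly when it is $G$-birationally superrigid. It fails to be $G$-solid exactly when at least one of the following holds:
\begin{enumerate}
\item $G$ is toric and $W_G\not\supset\Alt_4$;
\item $G$ is toric, $W_G\supset\Alt_4$ and $G\cong\Alt_4\rtimes\mumu_4$;
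\item $G$ preserves a $(1,1,1)$-curve;
\item $G$ preserves a union of two disjoint $(1,1,1)$-curves;
\item $G$ preserves a pencil in $|\mathcal{O}_X(1,1,1)|$.
\end{enumerate}
\end{theorem}

The labels (1)--(5) always refer to this list. In (2), a generator of $\mumu_4$ acts on $\Alt_4$ as conjugation by a transposition. We read (1) and (2) as holding for some maximal torus, and we take $(1,1,1)$-curves to be irreducible. Neither convention affects the theorem, by Remark~\ref{readings}.

The proof in \cite{Stor} classifies the small toric groups and all non-toric groups up to conjugacy, about ninety in total. It relies on SageMath to find orbits, invariant curves and base loci, and to verify an explicit fibration in case (2). The proof below needs no such classification and no computer, and it uses no result of \cite{Stor} or \cite{CDK}. It also gives a simple test. Let $K_1\subset G$ consist of the elements that preserve each factor and act trivially on the first one. Call two points of $X$ \emph{opposite} if they differ in all three coordinates.

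\begin{theorem}\label{test}
The threefold $X$ is $G$-birationally superrigid if and only if $|K_1|\geq3$ and $G$ preserves no pair of opposite points.
\end{theorem}

We sort the groups into four types according to $K_1$, treating toric and non-toric groups together. Only one type requires a study of invariant curves, and this reduces to writing $9$ as a sum of twos and threes. The fibration in case (2) comes from the fact that a quadric surface containing a line has square discriminant.

Several ingredients are borrowed. The subgroups $K_i$ and $N_i$ defined below appear in \cite{Stor}. So do the degree bound and the divisibility condition for curves, the exclusion of parallel rulings and of a pair of elliptic curves, and an instance of the map in Lemma~\ref{pair}. Proposition~\ref{cubic} was found by looking for the geometry behind Stor's formulas, which use the same map to $\PP^3$ and the same twisted cubic. Its construction is a form of von Staudt's classical theorem on a line and a tetrahedron. Lemma~\ref{slice} combines restriction to a fiber, as in \cite{Pu}, with the argument behind \cite[Lemma~2.16]{CS14}; Stor uses this combination for one group of order $48$.

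Section~\ref{prelim} fixes notation and lists the standard results we need. Section~\ref{groups} introduces the four types, and Section~\ref{curves} studies their invariant curves. Section~\ref{rigidity} proves both theorems.

\section{Preliminaries}\label{prelim}

\subsection{$G$-birational geometry}

\begin{lemma}\label{fibration}
Let $f\colon X\dashrightarrow B$ be a dominant map with $\dim B>0$ whose general fiber is covered by rational curves. If $G$ preserves the subfield $f^*\CC(B)\subset\CC(X)$, then $X$ is not $G$-solid.
\end{lemma}

\begin{proof}
Choose a projective model of $B$ on which $G$ acts regularly, and resolve $f$ equivariantly. The canonical class of the resolution is not pseudo-effective over $B$. So the $G$-equivariant Minimal Model Program over $B$ (see \cite{Pr}) ends with a $G$-Mori fiber space whose base dominates~$B$.
\end{proof}

\begin{lemma}[Noether--Fano, {\cite[Corollary~3.3.3]{CS16}}]\label{NF}
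If $X$ is not $G$-birationally superrigid, there are a $G$-invariant mobile linear system $\M$ and $\lambda\in\QQ_{>0}$ such that $\lambda\M\sim_\QQ-K_X$ and $(X,\lambda\M)$ is not canonical.
\end{lemma}

\subsection{Singularities of log-pairs}
Let $\M$ be a mobile linear system on $X$ with general members $M_1,M_2$, and let $S\subset X$ be a smooth surface. We use four standard facts.
\begin{itemize}
\item[(S1)] If a curve $Z$ is a non-canonical center of $(X,\lambda\M)$, then $\lambda\mult_Z\M>1$ \cite[Exercise~6.18]{KSC}.
\item[(S2)] If a point $P$ is a non-canonical center of $(X,\lambda\M)$, then $\lambda^2\mult_P(M_1\cdot M_2)>4$ (Pukhlikov's inequality, \cite[Corollary~3.4]{Co00}).
\item[(S3)] Let $D$ be an effective $\QQ$-divisor on $X$ whose support does not contain $S$. If $(X,S+D)$ is not log canonical at $P\in S$, then neither is $(S,D|_S)$ \cite[Theorem~5.50]{KM}.
\item[(S4)] If $D$ is an effective $\QQ$-divisor on $S$ and $-(K_S+D)$ is ample, then the locus where $(S,D)$ is not klt is connected \cite[Corollary~5.49]{KM}.
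\end{itemize}

\subsection{Notation and basic geometry}
Let $\PP^1_i$ be the $i$-th factor of $X$, with affine coordinate $x_i$. Let $\pr_i$ and $\pr_{ij}$ be the projections to one and to two factors. A \emph{slice} is a fiber of some $\pr_i$, and a \emph{ruling} is a fiber of some $\pr_{ij}$. Let $H_i$ be the class of a fiber of $\pr_i$, and put $H=H_1+H_2+H_3$. Then
\[
-K_X=2H,\qquad H^3=6,\qquad H_i\cdot H^2=2.
\]
The \emph{tri-degree} of a curve $C$ is $(H_1\cdot C,H_2\cdot C,H_3\cdot C)$. A $(1,1,1)$-curve has the form $\{(x,\phi(x),\psi(x))\}$ for isomorphisms $\phi,\psi$, so it is the diagonal in suitable coordinates.

We have $\Aut(X)=\PGL_2^3\rtimes\Sn_3$. Put $K=G\cap\PGL_2^3$, so that $G/K$ is $\mumu_3$ or $\Sn_3$. The \emph{weight} of an element of $K$ is the number of factors on which it acts non-trivially. For $\{i,j,k\}=\{1,2,3\}$ put
\[
K_i=\ker\bigl(K\to\Aut(\PP^1_i)\bigr),\qquad N_i=K_j\cap K_k .
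\]
These subgroups are normal in $K$, and $G$ permutes them as it permutes the factors. For $p\in\PP^1_i$, we write $\Stab(p)$ for its stabilizer in $K$.

We use the following classical facts freely. A finite subgroup of $\PGL_2$ is cyclic, dihedral, $\Alt_4$, $\Sn_4$ or $\Alt_5$, and only the cyclic ones fix a point. Each of the last three has trivial centralizer, and has at most two embeddings in $\PGL_2$ up to conjugacy. The Klein group $V_4$ and the dihedral group of order $8$ have one embedding each. The group $V_4=\{\pm x,\pm1/x\}$ is its own centralizer, and $\PP^1\to\PP^1/V_4$ has three branch points. Each involution in $V_4$ swaps the two fixed points of either other involution. The centralizer of an element of finite order greater than $2$ is a torus.

\section{Groups}\label{groups}

A \emph{cube} is a subset $\Sigma_1\times\Sigma_2\times\Sigma_3\subset X$ with $|\Sigma_i|=2$. Taking fixed points is a bijection from maximal tori to cubes. So $G$ is toric exactly when it preserves a cube, and $W_G$ is the induced group of permutations of that cube.

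\begin{lemma}\label{cube}
Condition \textup{(1)} holds if and only if $G$ preserves a pair of opposite points, and it implies~\textup{(5)}. If \textup{(1)} fails and $G$ preserves a cube, then for each $i$ some element of $K$ fixes $\Sigma_i$ pointwise and swaps the points of $\Sigma_j$ for both $j\neq i$.
\end{lemma}

\begin{proof}
Suppose that $G$ preserves a cube, so $W_G\subset\mumu_2^3\rtimes\Sn_3$. The image $\overline K\subset\mumu_2^3$ of $K$ is invariant under cyclic shifts. Hence it either contains the three elements with exactly two non-trivial entries, or lies in the diagonal $\mumu_2$. In the first case the required elements exist and $W_G\supset\Alt_4$. In the second case $\overline K$ is central, so $W_G$ has a unique subgroup of order $3$. Then $W_G\not\supset\Alt_4$, and $G$ preserves the pair of opposite vertices fixed by this subgroup.

Conversely, an invariant pair of opposite points spans an invariant cube for which the second case holds. For each of the two points take the sum of the three slices through it. These two divisors span an invariant pencil in $|H|$.
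\end{proof}

\begin{definition}
We say that $G$ has
\begin{itemize}
\item \emph{type} I if the $N_i$ are non-trivial and, whenever $N_i$ fixes $p\in\PP^1_i$, the group $\Stab(p)$ has no fixed point on either of the other two factors;
\item \emph{type} II if $K_i\cong V_4$ and the projection to any two factors maps $L=K_1K_2K_3$ isomorphically onto $V_4\times V_4$;
\item \emph{type} III if $K_i=\langle k_i\rangle$ has order $2$ and $k_1,k_2,k_3$ generate a group acting on each factor as $V_4$;
\item \emph{type} IV if $K_i=1$ and $K$ is trivial, $V_4$, $\Alt_4$, $\Sn_4$ or $\Alt_5$.
\end{itemize}
\end{definition}

\begin{proposition}\label{types}
If \textup{(1)} fails, then $G$ has one of these four types.
\end{proposition}

\begin{proof}
Suppose that $N_i\neq1$. If $N_i$ fixes $p\in\PP^1_i$, then it is cyclic, and the fixed locus of $N_1N_2N_3$ is an invariant cube. For $j\ne i$, the group $\Stab(p)$ contains $N_j$, whose fixed locus on $\PP^1_j$ is $\Sigma_j$. By Lemma~\ref{cube} it also contains an element swapping the points of $\Sigma_j$. So $G$ has type I.

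Suppose that $N_i=1$ and $K_i\neq1$. The normal subgroups $K_1$ and $K_2$ meet trivially, so they commute, and both act faithfully on $\PP^1_3$. Let $F\cong F'$ be their images in $\Aut(\PP^1_3)$. If $F$ has an element of order greater than $2$, then $F'$ lies in a torus, and $F$ lies in the same torus. Otherwise $FF'$ is an elementary abelian $2$-group. This leaves three possibilities:
\[
F=F'\text{ is cyclic},\qquad F=F'\cong V_4,\qquad |F|=2\text{ and }FF'\cong V_4 .
\]
By transitivity the same one occurs on every factor. The third gives type III. The second gives type II, since $|K_1K_2|=16$ and $K$ has no element of weight $1$.

In the first case the fixed locus of $K_1K_2K_3$ is an invariant cube, say $\{0,\infty\}^3$. Take $g$ from Lemma~\ref{cube} with $i=1$, and take $1\neq k\in K_3$. Both $g$ and $gk$ act on the last two factors by maps $x\mapsto c/x$, so their squares lie in $N_1=1$. On the first factor they act by two different maps $x\mapsto tx$ with $t^2=1$. So one of them lies in $K_1$. This is impossible, because $K_1$ fixes the cube pointwise.

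Finally suppose that $K_i=1$, so $K$ acts faithfully on each factor. If $G$ is not of type IV, then $K$ is non-trivial cyclic, or dihedral of order at least $6$. The fixed locus of its largest cyclic subgroup is an invariant cube. Each element of $K$ swaps the points of all the $\Sigma_i$ or of none, contrary to Lemma~\ref{cube}.
\end{proof}

\section{Curves}\label{curves}

\subsection{Invariant curves for groups of types I and II}

\begin{lemma}\label{rulings}
Let $G$ have type \textup{I} or \textup{II}. Then $|K_i|\geq4$, the group $K$ preserves no slice, and every ruling lies in a common slice with another ruling of its $K$-orbit.
\end{lemma}

\begin{proof}
Consider the ruling $\PP^1_1\times\{(p_2,p_3)\}$. In type II, the group $K_2\cong V_4$ fixes $p_2$ and has no fixed point on $\PP^1_3$, which gives all the claims. In type I we have $K_1\supset N_2\times N_3$. Either $N_2$ moves $p_2$, or $\Stab(p_2)$ moves $p_3$, and this gives the second ruling. If $K$ preserved a slice, then by transitivity it would fix a point on each factor, which type I forbids.
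\end{proof}

\begin{proposition}\label{nine}
Let $G$ have type \textup{II}. Let $C$ be a reduced $G$-invariant curve of tri-degree $(a,a,a)$, with $0<a\leq7$, that contains no ruling. Then $L$ permutes the components of $C$ transitively, and one of the following holds.
\begin{itemize}
\item[(a)] In suitable coordinates, $C$ contains the diagonal and the six points $(x,y,y)$ for which $\{x,y\}$ is $\{0,\infty\}$, $\{\pm1\}$ or $\{\pm\sqrt{-1}\}$.
\item[(b)] $C$ is a disjoint union of two smooth curves, each a complete intersection of two members of $|H|$.
\end{itemize}
\end{proposition}

\begin{proof}
A non-trivial element of $L$ has weight $2$ or $3$, so its fixed locus is a finite union of rulings or of points. Thus $L$ acts freely on a dense open subset of $C$. The group $K_i$ permutes the $a$ points of a general fiber of $\pr_i|_C$ freely. Hence $a=4$, and the components dominating $\PP^1_i$ form one $K_i$-orbit. Each component dominates at least two factors, so any two components dominate a common factor. Therefore $L$ is transitive on the components, and they all have the same tri-degree.

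Let $\widetilde C$ be the normalization of $C$. Then $\widetilde C/K_i=\PP^1_i$, and so $\widetilde C/L=\PP^1_i/V_4\cong\PP^1$. Let $g_1,\dots,g_r\in L\cong\mumu_2^4$ be the local monodromies at the branch points of $\widetilde C\to\widetilde C/L$. Their product is $1$, and they generate the stabilizer $L_Z$ of a component $Z$. Since $\PP^1_i\to\PP^1_i/V_4$ has three branch points, exactly three of them act non-trivially on $\PP^1_i$. So their weights add up to $9$, and these weights are $3,3,3$ or $2,2,2,3$.

\emph{Weights $3,3,3$.} Here $L_Z=\{1,g_1,g_2,g_3\}$, so $C$ consists of four $(1,1,1)$-curves. Choose coordinates in which $Z$ is the diagonal and $L_Z=\{(v,v,v)\mid v\in V_4\}$, where $V_4=\{\pm x,\pm1/x\}$. Then $L\subset V_4^3$. The homomorphism $K_1\to V_4$ given by $(1,b,c)\mapsto bc$ is injective, because $b=c$ gives $(b,1,1)\in L$. So for every involution $v\in V_4$ there is a component $\{(x,bx,cx)\}$ in which $b,c$ are the other two involutions. Both $b$ and $c$ swap the fixed points of $v$. This gives (a).

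\emph{Weights $2,2,2,3$.} We may number the monodromies so that $g_i\in K_i$ for $i\le 3$. These three elements are distinct and their product is $g_4\neq1$, so $|L_Z|=8$. Thus $C=Z\cup Z'$ with components of tri-degree $(2,2,2)$. By the Riemann--Hurwitz formula, the normalization $\widetilde Z$ has genus $1$. The map $\widetilde Z\to\PP^1_i$ is the quotient by $g_i$. So each $\pr_{ij}$ maps $\widetilde Z$ birationally onto a curve of bi-degree $(2,2)$. Such a curve has arithmetic genus $1$, so it is smooth, and hence so is $Z$.

Since $h^0(Z,H|_Z)=6$ and $h^0(X,H)=8$, a pencil in $|H|$ contains $Z$. Its members are irreducible, because no $\pr_{ij}(Z)$ lies on a curve of bi-degree at most $(1,1)$. Two members meet in a curve of degree $H^3=H\cdot Z$, so their scheme-theoretic intersection is $Z$. The same holds for $Z'$.

Suppose that $P\in Z\cap Z'$, and take $h\in K_i\setminus L_Z$. The point $hP$ lies on $Z$ and has the same $i$-th coordinate as $P$, so it is $P$ or $g_iP$. Hence, for each $i$, some $h_i\in K_i\setminus L_Z$ fixes $P$. The stabilizer of $P$ in $L$ has order at most $4$, as one sees by projecting to two factors. So $h_1h_2h_3=1$. But each $h_i$ swaps $Z$ and $Z'$, a contradiction. This gives (b).
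\end{proof}

\subsection{Invariant curves for groups of types III and IV}

\begin{proposition}\label{typeIV}
If $G$ has type \textup{IV}, then \textup{(3)} holds.
\end{proposition}

\begin{proof}
If $K=1$, take the fixed locus of the normal subgroup of order $3$ in $G$.

Let $K$ be $\Alt_4$, $\Sn_4$ or $\Alt_5$. Two of the three factors are $K$-equivariantly isomorphic, and then all three are, by transitivity. The isomorphisms are unique, since the centralizers are trivial. So there is exactly one $K$-invariant $(1,1,1)$-curve, and it is $G$-invariant.

Let $K\cong V_4$, and let $G_1\subset G$ be the subgroup of index $3$ that preserves the first factor. We claim that its action on $\PP^1_1$ extends to an action $\rho$ of $G$. Take $r\in G$ of order $3$. If $r$ centralizes $K$, then $\langle r\rangle$ is normal and $G/\langle r\rangle\cong G_1$, which gives $\rho$. Otherwise, by the Frattini argument, the normalizer of $\langle r\rangle$ is a complement to $K$, and it acts faithfully on $K$. Then $G$ is $\Alt_4$ or $\Sn_4$, and $G_1$ is $K$ or is dihedral of order $8$. Every non-trivial normal subgroup of $G_1$ meets $K$ non-trivially, so $G_1$ acts faithfully on $\PP^1_1$. As all embeddings of $G_1$ in $\PGL_2$ are conjugate, this one extends to $G$.

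Choose $g_i\in G$ taking the first factor to the $i$-th, and let $\bar g_i\colon\PP^1_1\to\PP^1_i$ be the induced isomorphism. The map $\phi_i=\bar g_i\circ\rho(g_i)^{-1}$ does not depend on this choice. Hence $(\phi_1,\phi_2,\phi_3)\colon\PP^1_1\to X$ is $G$-equivariant, and its image is the required curve.
\end{proof}

\begin{proposition}\label{typeIII}
Let $G$ have type \textup{III}. Then $\tau=k_1k_2k_3$ is a central involution of weight $3$, and $G$ is toric with $W_G\supset\Alt_4$. Moreover, either \textup{(4)} holds, or $G=A\rtimes\langle s\rangle\cong\Alt_4\rtimes\mumu_4$ with $A\cong\Alt_4$ and $s^2=\tau$.
\end{proposition}

\begin{proof}
The group $G$ permutes the $k_i$, and $K$ centralizes them. So $K$ acts on each factor as $V_4$, and $K=\langle k_1,k_2,k_3\rangle\cong\mumu_2^3$. The element $\tau$ is central of weight $3$, so its fixed locus is an invariant cube. The element $k_i$ swaps the points of $\Sigma_j$ exactly when $j\neq i$. Hence $W_G\supset\Alt_4$.

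The subgroup $U=\{1,k_1k_2,k_1k_3,k_2k_3\}$ is normal in $G$, and its involutions have weight $3$. Together with an element of order $3$ it generates a group $A\cong\Alt_4$. The preimage of $\mumu_3\subset G/K$ is $A\times\langle\tau\rangle$, and its elements of order $3$ generate $A$. So $A$ is normal in $G$.

If $G/K\cong\mumu_3$, put $G'=A$. Otherwise choose $s\in G$ that swaps the last two factors. Let $\tau,k_2,k_3$ act on $\PP^1_1$ as $-x$, $1/x$, $-1/x$. Since $s$ commutes with $\tau$ and conjugates $k_2$ to $k_3$, it acts on $\PP^1_1$ as $cx$ or $c/x$ with $c^2=-1$. Replacing $s$ by $sk_2$ if necessary, we may assume the former. Then $s^2\in\tau K_1=\{\tau,k_2k_3\}$. If $s^2=\tau$, then $G=A\rtimes\langle s\rangle$, and $s$ acts on $A$ as a transposition because it swaps two involutions of $U$. This is the second alternative. If $s^2=k_2k_3$, put $G'=A\langle s\rangle$.

Whenever $G'$ has been defined, $G=G'\times\langle\tau\rangle$ and $G'\cap K=U$. So $G'$ has type IV and preserves a $(1,1,1)$-curve $C$. The curve $C\cup\tau C$ is $G$-invariant, and $\tau C=k_iC$ for each $i$. If $P\in C\cap\tau C$, then $k_iP$ lies on $C$ and has the same $i$-th coordinate as $P$, so $k_iP=P$ for each $i$. But $K$ has no fixed point. Thus (4) holds.
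\end{proof}

\section{Birational rigidity}\label{rigidity}

\subsection{$G$-birational superrigidity for groups of types I and II}

\begin{theorem}\label{superrigid}
If $G$ has type \textup{I} or \textup{II}, then $X$ is $G$-birationally superrigid.
\end{theorem}

Let $G$ have one of these types, and let $\M$ be a $G$-invariant mobile linear system with $\lambda\M\sim_\QQ2H$. Let $M,M_1,M_2$ be general members of $\M$. We exclude curves, and then points, as non-canonical centers of $(X,\lambda\M)$.

\begin{lemma}\label{nocurves}
No curve is a non-canonical center.
\end{lemma}

\begin{proof}
Let $C$ be the union of the irreducible curves $Z$ with $\lambda\mult_Z\M>1$. By (S1) it suffices to show that $C$ is empty, so suppose that it is not. Every ruling $\ell$ has $\lambda M\cdot\ell=2$. So a ruling through two points of $C$ lies in the base locus of $\M$, and there are only finitely many such rulings.

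If $C$ contains a ruling, then it contains two parallel rulings in one slice, by Lemma~\ref{rulings}. Infinitely many rulings meet both of them, a contradiction. So $C$ contains no ruling.

In type I, take a component $Z$ of $C$, an index $i$ with $H_i\cdot Z>0$, and $1\neq n\in N_i$. For general $P\in Z$, the points $P$ and $nP$ of $C$ are distinct and lie on a ruling. As $Z$ is not a ruling, we get infinitely many such rulings, a contradiction.

In type II, the tri-degree $(a,a,a)$ of $C$ satisfies $a<\lambda^2H_1\cdot M_1\cdot M_2=8$. So Proposition~\ref{nine} applies. In particular $m=\lambda\mult_Z\M>1$ is the same for all components $Z$.

In case (a), let $Z$ be the diagonal, and consider the surface $R=\{(x,y,y)\}\cong\PP^1\times\PP^1$. Put $h_i=H_i|_R$. Then $Z\sim h_1+h_2$ and $\lambda M|_R\sim_\QQ2h_1+4h_2$. The divisor $\Omega=\lambda M|_R-mZ$ is effective. It has multiplicity at least $m$ at each of the six points, since they are not on $Z$. The curves
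\[
\{y=-x\}+\{y=0\}+\{y=\infty\}\qquad\text{and}\qquad\{y=1/x\}+\{y=1\}+\{y=-1\}
\]
have class $h_1+3h_2$, pass through all six points, and have no common component. So a general member $B$ of their pencil shares no component with $\Omega$, and
\[
10-4m=B\cdot\Omega\geq6m .
\]
This contradicts $m>1$.

In case (b), let $\pi$ be the blow-up of $C$, with exceptional divisors $E$ and $E'$. The systems $|\pi^*H-E|$ and $|\pi^*H-E'|$ are base-point-free. The divisors $E,E'$ are disjoint, and $\pi^*H\cdot E^2=\pi^*H\cdot E'^2=-6$. Intersecting with the proper transform of $\lambda M$ gives
\[
0\leq(2\pi^*H-mE-mE')\cdot(\pi^*H-E)\cdot(\pi^*H-E')=12-12m,
\]
which again contradicts $m>1$.
\end{proof}

\begin{lemma}\label{slice}
Let $P=(p_1,p_2,p_3)$ be a non-canonical center, let $\{i,j,k\}=\{1,2,3\}$, and put $\Gamma=\Stab(p_i)$. Then $\Gamma$ fixes $p_j$, or $\Gamma$ fixes $p_k$, or $\Gamma\cap K_j=\Gamma\cap K_k$.
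\end{lemma}

\begin{proof}
Put $S=\pr_i^{-1}(p_i)$ and $D=\frac{\lambda}{|\Gamma|}\sum_{g\in\Gamma}g(M)$. Some divisor with center $P$ has negative discrepancy for $(X,D)$, and so it has discrepancy less than $-1$ for $(X,S+D)$. By (S3), the pair $(S,cD|_S)$ is not klt at $P$ for some rational $c$ with $0<c<1$. The divisor $D|_S$ has bi-degree $(2,2)$, so the non-klt locus of this pair is connected by (S4). It is also $\Gamma$-invariant.

If the locus is $\{P\}$, then $\Gamma$ fixes $P$. Otherwise $P$ lies on an irreducible curve $B$ whose coefficient in $D|_S$ exceeds $1$. The $\Gamma$-translates of $B$ have the same coefficient and the same bi-degree. So $B$ is $\Gamma$-invariant, of bi-degree $(1,0)$, $(0,1)$ or $(1,1)$. In the first two cases $\Gamma$ fixes $p_j$ or $p_k$. In the last case $B$ is the graph of a $\Gamma$-equivariant isomorphism $\PP^1_j\to\PP^1_k$, so the two actions have the same kernel.
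\end{proof}

\begin{proof}[Proof of Theorem~\ref{superrigid}]
By Lemmas~\ref{NF} and~\ref{nocurves}, it remains to exclude a non-canonical center $P=(p_1,p_2,p_3)$.

In type I the last alternative of Lemma~\ref{slice} never holds, because $N_k$ lies in $\Gamma\cap K_j$ but not in $K_k$. So $\Stab(p_1)$ fixes another coordinate, say $p_2$. In particular $N_2$ fixes $p_2$. By the definition of type I, the group $\Stab(p_2)$ fixes neither $p_1$ nor $p_3$. This contradicts Lemma~\ref{slice} for $i=2$.

In type II the last alternative always holds, because $K_i\subset\Gamma$ has no fixed point on the other factors. As $K_j\cap K_k=1$, we get $\Stab(p_i)\cap K_j=1$. So every $p_i$ has trivial stabilizer in $V_4$. Hence the orbit $O=L\cdot P$ has $16$ points, no two on a ruling, and for each $i$ it lies in four fibers of $\pr_i$. We claim that every irreducible curve $B$ satisfies
\[
\sum_{Q\in O}\mult_QB\leq2H\cdot B .
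\]
This is clear for rulings. Any other curve has $H_i\cdot B>0$ for at least two indices $i$. For each of them the sum is at most $4H_i\cdot B$, and averaging gives the claim. Applying it to the cycle $M_1\cdot M_2$ and using (S2), we obtain the contradiction
\[
64<\lambda^2\sum_{Q\in O}\mult_Q(M_1\cdot M_2)\leq2H\cdot(2H)^2=48.\qedhere
\]
\end{proof}

\subsection{Non-$G$-solid cases}

\begin{lemma}\label{easy}
If \textup{(1)}, \textup{(3)} or \textup{(5)} holds, then $X$ is not $G$-solid.
\end{lemma}

\begin{proof}
Condition (1) implies (5) by Lemma~\ref{cube}. Every component of a member of $|H|$ is rational, since its equation is linear in some variable. So in case (5) we apply Lemma~\ref{fibration} to the pencil.

In case (3), take the curve to be the diagonal, so that $G\subset\PGL_2\times\Sn_3$. Three distinct points of $\PP^1$ are permuted cyclically by a unique subgroup of order $3$ in $\PGL_2$. Sending them to the pair of fixed points of that subgroup defines an equivariant map $X\dashrightarrow\Sym^2\PP^1$. Its general fiber is a union of orbits of the torus fixing this pair, so Lemma~\ref{fibration} applies.
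\end{proof}

\begin{lemma}\label{pair}
If \textup{(4)} holds, then $X$ is not $G$-solid.
\end{lemma}

\begin{proof}
Take indices modulo $3$, and represent points of $\PP^1_i$ by vectors $v_i$. The two curves define isomorphisms $\PP^1_i\to\PP^1_{i+1}$, given by matrices $A_i$ and $B_i$ respectively. The products $A_3A_2A_1$ and $B_3B_2B_1$ are scalar. The matrices $A_i$ and $B_i$ are not proportional, since otherwise the curves would be two $(1,1)$-curves on one copy of $\PP^1\times\PP^1$ and would meet. So the functions
\[
f_i=\frac{\det(A_iv_i,v_{i+1})}{\det(B_iv_i,v_{i+1})}
\]
have distinct non-zero divisors. These divisors show that $G$ permutes the $f_i$ up to scalars and simultaneous inversion. Hence $f=[f_1:f_2:f_3]$ is non-constant, and $G$ preserves the corresponding subfield of $\CC(X)$.

Restrict to the dense open set where the six determinants are non-zero and the matrices $A_i-f_iB_i$ are invertible. On the fiber of $f$ over $[c_1:c_2:c_3]$ we have $f_i=tc_i$ with $t\neq0$. This says that $v_{i+1}$ is proportional to $(A_i-tc_iB_i)v_i$. So $(t,v_1)$ identifies the fiber with an open subset of the locus
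\[
\det\bigl(\Phi(t)v_1,v_1\bigr)=0,\qquad\Phi(t)=(A_3-tc_3B_3)(A_2-tc_2B_2)(A_1-tc_1B_1).
\]
The coefficients of $t^0$ and $t^3$ in $\Phi$ are scalar matrices. After division by $t$, the equation therefore becomes $q_1(v_1)+tq_2(v_1)=0$ for some quadratic forms $q_1,q_2$. Every component of this locus is rational of positive dimension, so Lemma~\ref{fibration} applies.
\end{proof}

For the remaining groups we use the map
\[
\varphi\colon X\dashrightarrow\PP^3,\qquad[z_0:z_1:z_2:z_3]=[x_1x_2x_3:x_1:x_2:x_3].
\]
The field $\CC(X)$ is generated over $\CC(\PP^3)$ by $x_1$, which is a square root of $z_0z_1/(z_2z_3)$.

\begin{proposition}\label{cubic}
Suppose that $\varphi$ is $G$-equivariant for an action on $\PP^3$ by monomial matrices that preserves a twisted cubic $\Theta$. Then $X$ is not $G$-solid.
\end{proposition}

\begin{proof}
For $b\in B=\Sym^2\Theta$, let $\ell_b$ be the secant line spanned by $b$. Put
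\[
I=\{(b,z)\mid z\text{ is a point of }\ell_b\},\qquad I^\vee=\{(b,\xi)\mid\xi\text{ is a plane containing }\ell_b\}.
\]
A general point of $\PP^3$ lies on exactly one secant, so $I\to\PP^3$ is birational. We construct an equivariant birational map $I\dashrightarrow I^\vee$.

A general secant misses any given line, because the projection of $\Theta$ from that line is not constant. So $z_0,\dots,z_3$ restrict to pairwise independent linear forms on the generic secant, and any three of their squares are linearly independent. Hence the generic secant lies on a unique diagonal quadric
\[
Q_b=\{c_0z_0^2+c_1z_1^2+c_2z_2^2+c_3z_3^2=0\},\qquad c_i\in\CC(B),
\]
and all $c_i$ are non-zero. In a basis over $\CC(B)$ whose first two vectors span the secant, the upper left $2\times2$ block of the Gram matrix vanishes. So \emph{the discriminant $c_0c_1c_2c_3$ is a square in $\CC(B)$}.

Send $z\in\ell_b$ to the tangent plane of $Q_b$ at $z$, which has coordinates $\xi_i=c_iz_i$. This is an isomorphism from $\ell_b$ to the pencil of planes containing $\ell_b$. The resulting birational map $I\dashrightarrow I^\vee$ is equivariant, because monomial matrices take diagonal quadrics to diagonal quadrics. Moreover,
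\[
\frac{\xi_0\xi_1}{\xi_2\xi_3}=\frac{c_0c_1c_2c_3}{(c_2c_3)^2}\cdot\frac{z_0z_1}{z_2z_3}.
\]
Hence $\CC(X)$ is generated over $\CC(I^\vee)$ by a square root of $\xi_0\xi_1/(\xi_2\xi_3)$.

A plane $\xi\supset\ell_b$ cuts out a divisor $b+t$ on $\Theta$, and $(b,\xi)\mapsto t$ is an equivariant map $I^\vee\to\Theta$. Its fiber over $t=[t_0:t_1:t_2:t_3]$ is the plane $\sum t_i\xi_i=0$ in the dual space. So a general fiber of $X\dashrightarrow\Theta$ is birational to the double cover of this plane given by $\sqrt{\xi_0\xi_1/(\xi_2\xi_3)}$. By the formula for $\varphi$, with $\xi$ in place of $z$, this double cover is birational to the surface
\[
t_0y_1y_2y_3+t_1y_1+t_2y_2+t_3y_3=0 .
\]
This surface is rational, so Lemma~\ref{fibration} applies.
\end{proof}

\begin{theorem}\label{notsolid}
If $G$ has type \textup{III} or \textup{IV}, then one of \textup{(2)}, \textup{(3)}, \textup{(4)} holds and $X$ is not $G$-solid.
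\end{theorem}

\begin{proof}
The first claim follows from Propositions~\ref{typeIV} and~\ref{typeIII}. By Lemmas~\ref{easy} and~\ref{pair}, only the case $G=A\rtimes\langle s\rangle$ of Proposition~\ref{typeIII} remains. Choose coordinates in which $\tau=(-x_1,-x_2,-x_3)$.

The group $G$ acts projectively on $H^0(X,H)$ and permutes the two eigenspaces of $\tau$. One of them is $W=\langle x_1x_2x_3,x_1,x_2,x_3\rangle$. The group $A$ preserves $W$ since it has no subgroup of index $2$. So does $s$, since a lift of $s$ commutes with its square, which is a lift of $\tau$. Thus $\varphi$ is equivariant, and $G$ acts on $\PP^3$ through $G/\langle\tau\rangle\cong\Sn_4$. The action is monomial, because $G$ normalizes the torus containing $\tau$.

Lifts of $k_1$ and $k_2$ to $H^0(X,H)=\bigotimes H^0(\PP^1_i,\mathcal O(1))$ anticommute: they commute on the first two tensor factors and anticommute on the third. So invariant subspaces have even dimension. If $W$ is reducible, then (5) holds and Lemma~\ref{easy} applies. Suppose that $W$ is irreducible. Every projective representation of $\Sn_4$ lifts to the binary octahedral group, whose only irreducible representation of dimension $4$ is $\Sym^3\CC^2$. So $G$ preserves a twisted cubic in $\PP^3$, and Proposition~\ref{cubic} applies.
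\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{test}]
If $G$ has type I or II, then $X$ is $G$-birationally superrigid by Theorem~\ref{superrigid}, and hence $G$-solid. Otherwise, by Proposition~\ref{types}, either (1) holds or $G$ has type III or IV. Then $X$ is not $G$-solid and one of (1)--(4) holds, by Lemma~\ref{easy} and Theorem~\ref{notsolid}. So solidity and superrigidity are both equivalent to $G$ having type I or II.

Conversely, each of (1), (3), (4), (5) rules out solidity by Lemmas~\ref{easy} and~\ref{pair}. In case (2) the group $G$ has order $48$ and no quotient of order $3$, so $|K|=8$. In types I and II, Lemma~\ref{rulings} shows that $|K_1|\geq4$ and that $K/K_1$ is not cyclic, so $|K|\geq16$. Thus (2) also rules out solidity, and Theorem~\ref{main} is proved.

Finally, $|K_1|\geq4$ in types I and II, while $|K_1|\leq2$ in types III and IV. Together with Lemma~\ref{cube}, this gives Theorem~\ref{test}.
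\end{proof}

\begin{remark}\label{readings}
Since (1) for any torus implies (5), Theorem~\ref{main} remains true if a torus normalized by $G$ is fixed in advance. It also remains true if reducible curves are allowed in (3) and (4). Indeed, such a curve contains a ruling whose $K$-orbit has at most two elements. In types I and II every such orbit has at least four elements, by Lemma~\ref{rulings}.
\end{remark}

\end{document}
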